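# A wide-neighborhood interior-point method for nonsymmetric conic optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the wide-neighborhood theory of primal–dual interior-point methods from symmetric cones to every proper cone with a $\nu$-logarithmically homogeneous self-concordant barrier. The main tool is a conjugate-free scaling matrix. We split the dual iterate into a nearly central part and a surplus in the dual cone, and we add one secant update to the primal barrier Hessian for each part. The update for the surplus maps the primal cone into the dual cone. This property replaces the spectral arguments used for symmetric cones. From any point of a neighborhood containing the classical wide neighborhood, one factorization and two solves return to that neighborhood and reduce the duality gap by a factor $1-\Omega(1/\sqrt\nu)$. The method therefore needs $\mathcal O(\sqrt\nu\log(1/\varepsilon))$ iterations, however aggressively its steps are lengthened within the neighborhood. In the classical wide neighborhood itself, $k$ solves per factorization give $\mathcal O(\nu^{(k+1)/(2k)}\log(1/\varepsilon))$ iterations. These are the orders obtained for linear programming by Ai and Zhang and by Hung and Ye, respectively.

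## 1. Introduction

Exponential, power and quantum relative entropy cones describe many convex models directly, and they are not symmetric in general. This paper concerns the primal–dual pair

$$
\begin{array}{ll}
(\mathrm P)\quad&\min\{\langle c,x\rangle:\ Ax=b,\ x\in\mathbb K\},\\
(\mathrm D)\quad&\max\{\langle b,y\rangle:\ A^\top y+s=c,\ s\in\mathbb K^*\},
\end{array}\tag{1.1}
$$

for a matrix $A\in\mathbb R^{m\times n}$ of rank $m$ and an arbitrary proper cone $\mathbb K$ with dual $\mathbb K^*$. All we require of $\mathbb K$ is a logarithmically homogeneous self-concordant barrier $F$, of parameter $\nu$, with computable gradient and Hessian.

The theory of Nesterov and Nemirovskii [14] yields interior-point methods (IPMs) for (1.1) with $\mathcal O(\sqrt\nu\log(1/\varepsilon))$ iterations. Skajaa and Ye [19] (see also [16]) and Papp and Varga [15] reached this bound with primal–dual methods that evaluate only the primal barrier. Their iterates stay in a *narrow* neighborhood of the central path. For linear programming, such a neighborhood confines the vector of products $x_is_i$ to a small Euclidean ball around the constant vector with entries $\mu=\langle x,s\rangle/n$.

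Practical methods for linear programming use the *wide* neighborhood, which asks only that $x_is_i\ge\beta\mu$ for a small constant $\beta$. The long-step method of Kojima, Mizuno and Yoshise [7] needs $\mathcal O(n\log(1/\varepsilon))$ iterations there. Hung and Ye [6] lowered the factor $n$ to $n^{(k+1)/(2k)}$ with directions of order $k$. Ai and Zhang [1] reached $\sqrt n$ with first-order directions, by enlarging the neighborhood slightly and giving separate step lengths to two parts of the Newton direction. Long-step methods were carried to semidefinite and symmetric cones in [9, 18], and Li and Terlaky [8] extended the Ai–Zhang method to semidefinite programming. These analyses rely on the eigenvalues of a product of $x$ and $s$, which a general cone does not provide.

Solvers for nonsymmetric cones have nevertheless adopted wide neighborhoods. MOSEK uses a one-sided condition [4], and Hypatia tests proximity separately in each cone [3]. Badenbroek and Dahl [2] proved an $\mathcal O(\nu\log(1/\varepsilon))$ bound for a simplified version of the MOSEK method, but only after adding a narrow proximity condition. Papp and Varga [15] remark that direct generalizations of wide-neighborhood methods "seem to be exceedingly difficult."

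The long-step methods known for general cones [11, 12, 13, 14] measure proximity by barrier values, and their bound on the cost of recentering is proportional to that measure. For linear programming the measure is $-\sum_i\log(x_is_i/\mu)$. It can be of order $\nu$ in a wide neighborhood, in which case recentering alone is charged $\mathcal O(\nu)$ steps. The same measure enters the bounds for potential-reduction methods [5, 21] through the initial potential.

The difficulty lies in the scaling matrix. Tunçel [21] and Myklebust and Tunçel [10] built scalings for general cones from quasi-Newton updates. Recently Zhang, Fu and Dai [23] showed that a single secant equation suffices near the central path. Their BFGS update of the primal Hessian needs no conjugate barrier and remains close to that Hessian. This closeness fails in a wide neighborhood (Example 5.2). We are thus led to ask:

*For an arbitrary proper cone, is there a primal–dual step that starts anywhere in a wide neighborhood, returns to it, and reduces the duality gap by a factor $1-\Omega(1/\sqrt\nu)$?*

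The word "anywhere" is essential. A short-step method also stays inside a wide neighborhood, but its guarantee is lost once a line search leaves the narrow one.

We answer the question affirmatively by using the single-secant idea of [23] twice. The dual iterate is written as a nearly central point plus a surplus $u\in\mathbb K^*$. The first part receives the BFGS update of [23]. The surplus receives the rank-one update $uu^\top/\langle u,x\rangle$. This matrix may be very large, but it maps $\mathbb K$ into $\mathbb K^*$, so its effect on the dual step is absorbed by rescaling $u$. For every width parameter $\beta\in(0,1/4]$ we obtain the following iteration bounds.

1. In a conic version of the Ai–Zhang neighborhood, $21\sqrt{\nu/\beta}\,\log(1/\varepsilon)$ iterations suffice, each with one factorization and two solves (Theorem 4.5(i)).
2. In the classical wide neighborhood, $40(\nu/\beta)^{(k+1)/(2k)}\log(1/\varepsilon)$ iterations suffice, each with one factorization and $k$ solves (Theorem 4.5(ii)).
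3. If $\beta$ is adapted, the first method can start from any strictly feasible pair, and the dependence on $\beta$ becomes logarithmic (Theorem 4.6).

To our knowledge, these are the first guarantees of this kind for general cones. The enlarged neighborhood and the two step lengths follow Ai and Zhang [1]. Low-rank secant updates, and the reuse of a factorization for corrections, are classical. What is new is the splitting of the dual iterate, the cone-preserving update, and the analysis they permit.

Section 2 collects facts about barriers. Section 3 defines the neighborhoods, the scaling and the algorithms, and Section 4 proves the bounds. Section 5 compares with existing neighborhoods and scalings, and Section 6 concludes.

**Notation.** We write $g_x=\nabla F(x)$ and $H_x=\nabla^2F(x)$. For $M\succ0$, put $\|h\|_M=\langle h,Mh\rangle^{1/2}$ and $\|v\|_M^*=\langle v,M^{-1}v\rangle^{1/2}$. The subscript $x$ stands for $M=H_x$. For a symmetric matrix $B$, put $\|B\|_x=\|H_x^{-1/2}BH_x^{-1/2}\|_2$, so that $\|Bh\|_x^*\le\|B\|_x\|h\|_x$.

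## 2. Preliminaries

We first record the properties of barriers on which the analysis depends.

**Definition 2.1.** A convex $C^3$ function $F$ on $\operatorname{int}\mathbb K$ is a $\nu$-logarithmically homogeneous self-concordant barrier ($\nu$-LHSCB) if it tends to $+\infty$ at the boundary and satisfies

$$|D^3F(x)[h,h,h]|\le2\big(D^2F(x)[h,h]\big)^{3/2},\qquad F(\lambda x)=F(x)-\nu\log\lambda\quad(\lambda>0).$$

**Lemma 2.2** ([14, Chapter 2], [17, Chapters 2 and 3]). *Let $F$ be a $\nu$-LHSCB for a proper cone $\mathbb K$, and let $x\in\operatorname{int}\mathbb K$. Then $\nu\ge1$, $H_x\succ0$, and the following hold.*

(i) *$H_xx=-g_x$, $\langle g_x,x\rangle=-\nu$, and $\|x\|_x=\|g_x\|_x^*=\sqrt\nu$.*

(ii) *If $\|h\|_x<1$, then $x+h\in\operatorname{int}\mathbb K$ and $(1-\|h\|_x)^2H_x\preceq H_{x+h}\preceq(1-\|h\|_x)^{-2}H_x$.*

(iii) *The map $x\mapsto-g_x$ is a bijection from $\operatorname{int}\mathbb K$ onto $\operatorname{int}\mathbb K^*$. If $\|v\|_x^*<\lambda$, then $v-\lambda g_x\in\operatorname{int}\mathbb K^*$.*

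Taking closures in (ii) and (iii) gives

$$\|h\|_x\le\lambda\ \Rightarrow\ \lambda x-h\in\mathbb K,\qquad\|v\|_x^*\le\lambda\ \Rightarrow\ v-\lambda g_x\in\mathbb K^*.\tag{2.1}$$

The next lemma controls the linearization error $\phi_x(h):=g_{x+h}-g_x-H_xh$.

**Lemma 2.3.** *If $\|h\|_x\le\rho$ and $\|h'\|_x\le\rho$ with $\rho<1$, then for every $v$,*

$$\|\phi_x(h)\|_x^*\le\frac{\rho^2}{1-\rho},\qquad\|\phi_x(h)-\phi_x(h')\|_x^*\le\frac{2\rho}{(1-\rho)^2}\|h-h'\|_x,\qquad\|v\|_{x+h}^*\le\frac{\|v\|_x^*}{1-\rho}.$$

*Proof.* The derivative of $\phi_x$ at $h$ is $H_{x+h}-H_x$. By Lemma 2.2(ii), its relative norm is at most $(1-\|h\|_x)^{-2}-1$. Integrating along $[0,h]$ and along $[h',h]$ gives the first two bounds. The third follows by inverting the lower bound on $H_{x+h}$. ∎

## 3. Interior-point method in a wide neighborhood

We describe the setting and the neighborhoods, choose a starting point, build the scaling matrix, and then state two algorithms.

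### 3.1. Homogeneous self-dual embedding and wide neighborhoods

Our results hold for any affine set $\mathcal A\subset\mathbb R^n\times\mathbb R^n$ whose direction space $\mathcal L$ satisfies

$$\dim\mathcal L=n,\qquad\langle h,d\rangle\ge0\quad\text{for all }(h,d)\in\mathcal L.\tag{3.1}$$

One example is $\mathcal A=\{(x,\,c+Qx-A^\top y):Ax=b,\ y\in\mathbb R^m\}$ with $Q\succeq0$. It describes (1.1) when $Q=0$, and a convex quadratic objective otherwise.

When no strictly feasible pair for (1.1) is known, we use the embedding of Ye, Todd and Mizuno [22]. Let $\bar x=(x;\tau)$ and $\bar s=(s;\kappa)$. Equip $\mathbb K\times\mathbb R_+$ with the barrier $\bar F(\bar x)=F(x)-\log\tau$, of parameter $\bar\nu=\nu+1$, and define

$$r(\bar x,y,\bar s)=G(y;\bar x)-(0;\bar s),\qquad G=\begin{pmatrix}0&A&-b\\-A^\top&0&c\\b^\top&-c^\top&0\end{pmatrix}.$$

Fix an interior point $\bar x^0$, and set $\bar s^0=-\nabla\bar F(\bar x^0)$ and $r^0=r(\bar x^0,0,\bar s^0)$. Let $\bar{\mathcal A}$ consist of the pairs $(\bar x,\bar s)$ for which some $y$ and $\theta$ satisfy

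$$r(\bar x,y,\bar s)=\theta r^0,\qquad\langle\bar s^0,\bar x\rangle+\langle\bar x^0,\bar s\rangle=(1+\theta)\bar\nu.\tag{3.2}$$

**Lemma 3.1.** *The set $\bar{\mathcal A}$ contains $(\bar x^0,\bar s^0)$ and satisfies (3.1) with $n+1$ in place of $n$. On this set, $\theta=\langle\bar x,\bar s\rangle/\bar\nu$.*

*Proof.* See Appendix A. ∎

Thus the gap and the linear residual of the embedding decrease by the same factor. From now on we drop the bars and work with a general $\mathcal A$ satisfying (3.1). Put

$$\mathcal F^\circ=\mathcal A\cap(\operatorname{int}\mathbb K\times\operatorname{int}\mathbb K^*),\qquad\mu=\langle x,s\rangle/\nu\quad\text{for }z=(x,s).$$

We allow a product structure $\mathbb K=\mathbb K_1\times\dots\times\mathbb K_\ell$, where $F=\sum_iF_i$, each $F_i$ is a $\nu_i$-LHSCB, and $\nu=\sum_i\nu_i$. The choice $\ell=1$ is always permitted.

**Definition 3.2.** For $\beta\in(0,1)$ and $\eta\in[0,1)$, let

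$$
\begin{aligned}
\mathcal N^-(\beta)&=\{z\in\mathcal F^\circ:\ s+\beta\mu g_x\in\mathbb K^*\},\\
\mathcal N(\beta,\eta)&=\{z\in\mathcal F^\circ:\ \|s+\beta\mu g_x-u\|_x^*\le\eta\beta\mu\ \text{ for some }u\in\mathbb K^*\}.
\end{aligned}
$$

Any such $u$ is called a *certificate* for $z$.

For the nonnegative orthant, $\mathcal N^-(\beta)$ is given by $x_is_i\ge\beta\mu$, and $\mathcal N(\beta,\eta)$ is the neighborhood of Ai and Zhang. For the semidefinite cone, $\mathcal N^-(\beta)$ is given by $\lambda_{\min}(XS)\ge\beta\mu$. In general, $\mathcal N^-(\beta)$ grows as $\beta$ decreases, and (2.1) gives

$$\mathcal N^-(\beta)=\mathcal N(\beta,0)\subseteq\mathcal N(\beta,\eta)\subseteq\mathcal N^-((1-\eta)\beta).$$

### 3.2. Initialization

Every $z\in\mathcal N^-(\beta)$ has the explicit certificate $u=s+\beta\mu g_x$. The starting point of the embedding satisfies $s=-g_x$ and $\mu=1$, so it lies in $\mathcal N^-(\beta)$ for all $\beta\in(0,1)$. More generally, every point of $\mathcal F^\circ$ lies in $\mathcal N^-(\beta)$ for all sufficiently small $\beta$.

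### 3.3. Conjugate-free scaling

Let $z\in\mathcal N(\beta,\eta)$ have certificate $u$. Throughout, we write

$$t=\beta\mu,\qquad\psi=s+tg_x-u,\qquad p=s-u=-tg_x+\psi,$$

so that $\|\psi\|_x^*\le\eta t$. Thus $p$ is nearly central for the parameter $t$, and $u$ is the surplus. With $g_i=\nabla F_i(x_i)$, define block-diagonal matrices $E$, $V$ and $W$ by

$$E_i=\frac{p_ip_i^\top}{\langle p_i,x_i\rangle}-\frac{t\,g_ig_i^\top}{\nu_i},\qquad V_i=\frac{u_iu_i^\top}{\langle u_i,x_i\rangle},\qquad W=tH_x+E+V.\tag{3.3}$$

We set $V_i=0$ if $u_i=0$. Otherwise $\langle u_i,x_i\rangle>0$, because $x_i$ is an interior point.

The matrix $tH_x+E$ is the single-secant BFGS update used in [23], applied blockwise to the pair $(x,p)$. The matrix $V_i$ is the Hessian at $x_i$ of the logarithmic barrier for the redundant constraint $\langle u_i,\cdot\rangle\ge0$, taken with weight $\langle u_i,x_i\rangle$. No conjugate barrier is involved.

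**Theorem 3.3.** *Let $0\le\eta\le1/20$. Then (3.3) is well defined, $\langle u,x\rangle\le\nu\mu$, and the following hold.*

(i) *$Wx=s$.*

(ii) *$\|E\|_x\le2\eta t$, and hence $W\succeq(1-2\eta)tH_x+V\succ0$.*

(iii) *If $\|h\|_x\le\lambda$, then $\lambda u-Vh\in\mathbb K^*$.*

(iv) *For every vector $v$ and scalar $\alpha$,*

$$\big(\|v-\alpha u\|_W^*\big)^2\le\frac{(\|v\|_x^*)^2}{(1-2\eta)t}+\alpha^2\nu\mu.$$

*Proof.* Fix a block $i$, and use its local norms. The vector $q=-g_i/\sqrt{\nu_i}$ has dual norm one. Write $\psi_i/t=\xi q+w$, with $w$ orthogonal to $q$ in the dual inner product. By Lemma 2.2(i), this orthogonality means $\langle w,x_i\rangle=0$. Also $\xi^2+(\|w\|^*)^2\le\eta^2$. Therefore

$$p_i=t\big((\sqrt{\nu_i}+\xi)q+w\big),\qquad\langle p_i,x_i\rangle=t\sqrt{\nu_i}(\sqrt{\nu_i}+\xi)>0.$$

This shows that $E_i$ is defined and that $\langle u,x\rangle=\nu\mu-\langle p,x\rangle\le\nu\mu$. Part (i) follows from $tH_xx=-tg_x$, $Ex=\psi$ and $Vx=u$.

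For (ii), substitution gives

$$\frac{E_i}{t}=\frac{\xi qq^\top+qw^\top+wq^\top}{\sqrt{\nu_i}}+\frac{ww^\top}{\sqrt{\nu_i}(\sqrt{\nu_i}+\xi)}.$$

By orthogonality, $qw^\top+wq^\top$ has relative norm $\|w\|^*$. Since $\nu_i\ge1$, the relative norm of $E_i/t$ is at most $\sqrt2\,\eta+\eta^2/(1-\eta)\le2\eta$.

For (iii), note that $V_i$ maps each point of $\mathbb K_i$ to a nonnegative multiple of $u_i$. Hence $V$ maps $\mathbb K$ into $\mathbb K^*$. Now $\lambda u-Vh=V(\lambda x-h)$, and $\lambda x-h\in\mathbb K$ by (2.1).

For (iv), use $u=Vx$ and $V\succeq0$ to obtain, for every $h$,

$$|\langle v-\alpha u,h\rangle|\le\|v\|_x^*\|h\|_x+|\alpha|\,\langle u,x\rangle^{1/2}\langle h,Vh\rangle^{1/2}.$$

By (ii), $\|h\|_W^2\ge(1-2\eta)t\|h\|_x^2+\langle h,Vh\rangle$. The Cauchy–Schwarz inequality in $\mathbb R^2$ completes the proof. ∎

The theorem gives no upper bound on $W$ in terms of $H_x$. Part (iii) takes the place of such a bound.

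### 3.4. Predictor–corrector algorithms

All directions solve the Newton system

$$(h,d)\in\mathcal L,\qquad d+Wh=R,\tag{3.4}$$

for different right-hand sides $R$ and one matrix $W$ per iteration. Fix $\beta\in(0,1/4]$.

**Algorithm 1 (enlarged neighborhood).** Start from $z\in\mathcal N(\beta,1/20)$ with a certificate $u$, and repeat the following steps.

1. Form $W$ by (3.3). Solve (3.4) with $R=-u$ for the predictor $\Delta z_p$, and with $R=-\psi$ for the corrector $\Delta z_c$.
2. With $\alpha=\frac1{10}\sqrt{\beta/\nu}$, set $z^+=z+\alpha\Delta z_p+\Delta z_c$ and
$$u'=(1-\alpha)u-V(x^+-x),\qquad u^+=\frac{\mu^+}{\mu}u'+\Big(1-\frac{\mu^+}{\mu}\Big)s^+.$$
3. Move to $(z^+,u^+)$, or to any point of $\mathcal N(\beta,1/20)$ with a certificate and a smaller gap.

The sum $\Delta z_p+\Delta z_c$ has right-hand side $-(s+\beta\mu g_x)$. It is therefore the large-update Newton direction aimed at the central point with parameter $\beta\mu$.

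Long steps are taken in Step 3. For example, one may search over $z+\alpha_p\Delta z_p+\alpha_c\Delta z_c$ and accept any point of $\mathcal N^-(\beta)$ with a smaller gap than $z^+$. Steps 1 and 2 need neither a projection onto $\mathbb K^*$ nor a membership test for it.

**Algorithm 2 (classical neighborhood).** Fix an integer $k\ge1$. Start from $z\in\mathcal N^-(\beta)$, and repeat the following steps.

1. Set $u=s+tg_x$, so that $\psi=0$ and $W=tH_x+V$. Set $\alpha=\frac1{20}(\beta/\nu)^{(k+1)/(2k)}$ and $h_0=0$.
2. For $j=1,\dots,k$, let $(h_j,d_j)$ solve (3.4) with $R_j=-\alpha u-t\phi_x(h_{j-1})$. Set $z^+=z+(h_k,d_k)$.
3. Move to $z^+$, or to any point of $\mathcal N^-(\beta)$ with a smaller gap.

Each correction in Step 2 costs one gradient evaluation and one solve with the existing factorization.

For the orthant with one-dimensional blocks, Theorem 3.3(i) forces $W=\operatorname{Diag}(s_i/x_i)$. Algorithm 1 with $u_i=\max\{s_i-t/x_i,0\}$ then uses the directions of [1]. Algorithm 2 with $k=1$ uses the direction of [7].

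## 4. Complexity analysis

We first study a general solution of (3.4). We then analyze one step of each algorithm and derive the iteration bounds.

### 4.1. Properties of the Newton system

In this subsection, $z\in\mathcal N(\beta,\eta)$ has certificate $u$, and $0\le\eta\le1/20$.

**Lemma 4.1.** *For every $R$, system (3.4) has a unique solution. It satisfies*

$$\|h\|_x^2\le\frac{(\|R\|_W^*)^2}{(1-2\eta)t},\qquad\langle x+h,s+d\rangle\le\nu\mu+\langle x,R\rangle+\tfrac14(\|R\|_W^*)^2.$$

*Proof.* For $(h,d)\in\mathcal L$,

$$(\|d+Wh\|_W^*)^2=\|h\|_W^2+(\|d\|_W^*)^2+2\langle h,d\rangle,$$

and all three terms are nonnegative. Hence $(h,d)\mapsto d+Wh$ is injective on $\mathcal L$. It is bijective because $\dim\mathcal L=n$.

The identity gives $\|h\|_W\le\|R\|_W^*$, and Theorem 3.3(ii) yields the first bound. It also gives $4\langle h,d\rangle\le(\|R\|_W^*)^2$. Finally, the secant equation $Wx=s$ implies $\langle x,d\rangle+\langle s,h\rangle=\langle x,R\rangle$, which proves the second bound. ∎

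The next lemma is the central step. It shows that the whole contribution of $V$ can be moved into the surplus.

**Lemma 4.2.** *Let $(h,d)$ solve (3.4) with $R=-\alpha u-\psi+w$, where $\alpha\ge0$ and $w$ is any vector. If $\|h\|_x<1-\alpha$, then $x^+=x+h\in\operatorname{int}\mathbb K$ and $u'=(1-\alpha)u-Vh\in\mathbb K^*$. Moreover, $s^+=s+d$ satisfies*

$$s^++tg_{x^+}=u'+t\phi_x(h)-Eh+w.\tag{4.1}$$

*Proof.* The two inclusions follow from Lemma 2.2(ii) and Theorem 3.3(iii). Since $s=-tg_x+u+\psi$, we have

$$s^+=s+R-Wh=-tg_x-tH_xh-Eh+(1-\alpha)u-Vh+w.$$

Adding $tg_{x^+}$ gives (4.1). ∎

### 4.2. Properties of the predictor–corrector step

**Theorem 4.3.** *Let $0<\beta\le1/4$, and let $z\in\mathcal N(\beta,1/20)$ have certificate $u$. Then Step 2 of Algorithm 1 produces $z^+\in\mathcal N(\beta,1/30)$ with certificate $u^+$, and*

$$\mu^+\le\Big(1-\frac1{21}\sqrt{\beta/\nu}\Big)\mu.$$

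*Proof.* The step $(h,d)=z^+-z$ solves (3.4) with $R=-\alpha u-\psi$. We have $\alpha\le1/20$ and $\alpha^2\nu\mu=t/100$. Theorem 3.3(iv) and Lemma 4.1 give

$$(\|R\|_W^*)^2\le\frac{t}{360}+\frac{t}{100}\le0.0128\,t,\qquad\|h\|_x^2\le\frac{0.0128}{0.9}<0.12^2.$$

Lemma 4.2 therefore applies with $w=0$. It gives $s^++tg_{x^+}=u'+\psi'$, where $u'\in\mathbb K^*$ and $\psi'=t\phi_x(h)-Eh$. By Lemma 2.3 and Theorem 3.3(ii),

$$\|\psi'\|_{x^+}^*\le\frac{t}{0.88}\Big(\frac{0.12^2}{0.88}+\frac{0.12}{10}\Big)<\frac{t}{30}.\tag{4.2}$$

By Lemma 2.2(iii), $s^+=u'+(\psi'-tg_{x^+})$ lies in $\operatorname{int}\mathbb K^*$. Thus $z^+\in\mathcal F^\circ$ and $\mu^+>0$.

We next estimate the gap. We have

$$\langle u,x\rangle=(1-\beta)\nu\mu-\langle\psi,x\rangle,\qquad|\langle\psi,x\rangle|\le\frac{t\sqrt\nu}{20}=\frac{\sqrt\beta}{2}\,\alpha\nu\mu\le\frac{\alpha\nu\mu}{4}.$$

Consequently,

$$\langle x,R\rangle=-\alpha(1-\beta)\nu\mu-(1-\alpha)\langle\psi,x\rangle\le-\tfrac12\alpha\nu\mu.$$

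Also $\frac14(\|R\|_W^*)^2\le0.32\,\alpha^2\nu\mu\le0.016\,\alpha\nu\mu$. Lemma 4.1 now gives $\mu^+\le(1-0.484\,\alpha)\mu$. Since $0.0484>1/21$, the claimed decrease follows.

Finally, let $\lambda=\mu^+/\mu\in(0,1)$. Then $u^+=\lambda u'+(1-\lambda)s^+\in\mathbb K^*$, and

$$s^++\beta\mu^+g_{x^+}-u^+=\lambda(s^++tg_{x^+}-u')=\lambda\psi'.$$

By (4.2), the dual norm of this vector at $x^+$ is at most $\beta\mu^+/30$. ∎

### 4.3. Properties of the repeated correction

To return to $\mathcal N^-(\beta)$ itself, the residual must be smaller than the relative decrease of the gap. Each correction in Algorithm 2 brings the residual closer to this level.

**Theorem 4.4.** *Let $0<\beta\le1/4$, $z\in\mathcal N^-(\beta)$, and $0<\alpha\le\frac1{20}(\beta/\nu)^{(k+1)/(2k)}$. Then Step 2 of Algorithm 2 is well defined, $z^+\in\mathcal N^-(\beta)$, and $\mu^+\le(1-\alpha/2)\mu$.*

*Proof.* We use the preceding results with $\eta=0$, $\psi=0$ and $E=0$. Put $a=\alpha\sqrt{\nu/\beta}$. Then

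$$a\le\tfrac1{20},\qquad\alpha\le\tfrac1{40},\qquad a^2t=\alpha^2\nu\mu,\qquad(4a)^k\le5^{-k}\sqrt{\beta/\nu}.$$

Let $\rho=5a/4\le1/16$. By Lemma 2.3, on the ball $\|h\|_x\le\rho$ the map $\phi_x$ has Lipschitz constant at most $4a$, and $\|\phi_x(h)\|_x^*\le\frac53a^2\le a/12$.

We claim that, for $1\le j\le k$,

$$\|h_j-h_{j-1}\|_x\le a(4a)^{j-1},\qquad\|h_j\|_x\le\rho.\tag{4.3}$$

For $j=1$, this follows from Theorem 3.3(iv) and Lemma 4.1. Suppose it holds up to some $j<k$. The difference of consecutive solutions solves (3.4) with right-hand side $-t(\phi_x(h_j)-\phi_x(h_{j-1}))$. The same two results give

$$\|h_{j+1}-h_j\|_x\le\|\phi_x(h_j)-\phi_x(h_{j-1})\|_x^*\le4a\,\|h_j-h_{j-1}\|_x.$$

Summing the increments gives $\|h_{j+1}\|_x\le a/(1-4a)\le\rho$. This proves (4.3).

Apply Lemma 4.2 with $w=-t\phi_x(h_{k-1})$. It gives $s^++tg_{x^+}=u'+t\chi$, where $u'\in\mathbb K^*$ and $\chi=\phi_x(h_k)-\phi_x(h_{k-1})$. By (4.3) and Lemma 2.3,

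$$\|\chi\|_{x^+}^*\le\tfrac{16}{15}\,a(4a)^k\le\tfrac{16}{75}\,\alpha<\tfrac\alpha2.$$

Lemma 2.2(iii) then yields

$$s^++\big(1-\tfrac\alpha2\big)tg_{x^+}=u'+t\big(\chi-\tfrac\alpha2g_{x^+}\big)\in\operatorname{int}\mathbb K^*.\tag{4.4}$$

In particular, $z^+\in\mathcal F^\circ$.

For the gap, note that $\langle u,x\rangle=(1-\beta)\nu\mu$ and $ta\sqrt\nu=\sqrt\beta\,\alpha\nu\mu\le\frac12\alpha\nu\mu$. Hence

$$\langle x,R_k\rangle\le-\big(\tfrac34-\tfrac1{24}\big)\alpha\nu\mu,\qquad\tfrac14(\|R_k\|_W^*)^2\le\tfrac14\big(1+\tfrac1{144}\big)\alpha^2\nu\mu\le\tfrac1{100}\alpha\nu\mu.$$

Lemma 4.1 gives $\mu^+\le(1-\alpha/2)\mu$, so $\beta\mu^+\le(1-\alpha/2)t$. Since $-g_{x^+}\in\mathbb K^*$, relation (4.4) implies $s^++\beta\mu^+g_{x^+}\in\mathbb K^*$. ∎

### 4.4. Complexity results

Theorems 4.3 and 4.4 apply at every point of the respective neighborhoods. The choices made in Step 3 therefore cannot harm the worst-case bounds.

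**Theorem 4.5.** *Let $\mathbb K$ be a proper cone with a $\nu$-LHSCB, and let $\mathcal A$ satisfy (3.1). Let $0<\beta\le1/4$ and $0<\varepsilon<1$. For any choices in Step 3, the gap is reduced to at most $\varepsilon$ times its initial value within*

(i) *$\big\lceil21\sqrt{\nu/\beta}\,\log(1/\varepsilon)\big\rceil$ iterations of Algorithm 1;*

(ii) *$\big\lceil40(\nu/\beta)^{(k+1)/(2k)}\log(1/\varepsilon)\big\rceil$ iterations of Algorithm 2.*

*If $k\ge\frac12\log_2(\nu/\beta)$, the second bound is at most $\big\lceil80\sqrt{\nu/\beta}\,\log(1/\varepsilon)\big\rceil$. In the homogeneous embedding, the linear residual is reduced by the same factor as the gap.*

*Proof.* By Theorems 4.3 and 4.4, the iterates remain in their neighborhoods. Each iteration multiplies the gap by at most $1-\delta$, where $\delta=\frac1{21}\sqrt{\beta/\nu}$ in case (i) and $\delta=\frac1{40}(\beta/\nu)^{(k+1)/(2k)}$ in case (ii). Both bounds follow from $(1-\delta)^N\le e^{-\delta N}$. The condition on $k$ gives $(\nu/\beta)^{1/(2k)}\le2$. The last assertion follows from Lemma 3.1. ∎

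The slack between $1/30$ and $1/20$ in Theorem 4.3 can be used to increase $\beta$. This removes the need for a fixed neighborhood. The merit function $\log(\mu/\beta)$ below is a conic analogue of the potential function studied by Tunçel [20] for linear programming.

**Theorem 4.6.** *Let $z^0\in\mathcal F^\circ$ be arbitrary, let $\beta_0\in(0,1/4]$ satisfy $z^0\in\mathcal N^-(\beta_0)$, and let $0<\varepsilon<1$. After Step 2 of Algorithm 1, put*

$$\beta^+=\min\Big\{\frac14,\ \Big(1+\frac1{60\sqrt\nu}\Big)\beta\Big\}.$$

*Replace Step 3 by a move to any pair $(\hat z,\hat\beta)$ such that $0<\hat\beta\le1/4$, $\hat z\in\mathcal N(\hat\beta,1/20)$ with a certificate, and $\hat\mu/\hat\beta\le\mu^+/\beta^+$. The pair $(z^+,\beta^+)$ always qualifies. Starting from $(z^0,\beta_0)$, the gap is reduced by the factor $\varepsilon$ within*

$$\Big\lceil61\sqrt\nu\,\log\frac1{4\beta_0\varepsilon}\Big\rceil$$

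*iterations.*

*Proof.* Theorem 4.3 and the identity $\|g_{x^+}\|_{x^+}^*=\sqrt\nu$ give

$$\|s^++\beta^+\mu^+g_{x^+}-u^+\|_{x^+}^*\le\Big(\frac1{30}+\frac1{60}\Big)\beta\mu^+\le\frac{\beta^+\mu^+}{20}.$$

Hence $(z^+,\beta^+)$ qualifies.

If $\beta^+<1/4$, then $\log(\beta^+/\beta)\ge1/(61\sqrt\nu)$, while $\mu^+\le\mu$. Otherwise $\beta>1/5$ and $\beta^+\ge\beta$, and Theorem 4.3 gives $\log(\mu/\mu^+)\ge1/(21\sqrt{5\nu})\ge1/(61\sqrt\nu)$. In both cases, $\log(\mu/\beta)$ decreases by at least $1/(61\sqrt\nu)$. Since $\beta\le1/4$ throughout, after $N$ iterations

$$\mu\le\frac{\mu^0}{4\beta_0}\,e^{-N/(61\sqrt\nu)}.\qquad∎$$

## 5. Comparison with existing neighborhoods and scalings

We first show that the neighborhoods used by solvers are contained in ours. Let $\tilde s_i=-\nabla F_i(x_i)$, and let $\tilde x_i$ be the point satisfying $-\nabla F_i(\tilde x_i)=s_i$. For $\gamma\in(0,1)$, define

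$$
\begin{aligned}
\mathcal N_{\rm H}(\gamma)&=\{z\in\mathcal F^\circ:\ \|s_i-\mu\tilde s_i\|_{x_i}^*\le\gamma\mu\ \text{ for all }i\},\\
\mathcal N_{\rm M}(\gamma)&=\{z\in\mathcal F^\circ:\ \gamma\mu\langle\tilde x_i,\tilde s_i\rangle\le\nu_i\ \text{ for all }i\}.
\end{aligned}
$$

The first is the blockwise test of Hypatia [3]. The second is the neighborhood of Dahl and Andersen [4].

**Proposition 5.1.** *With $\nu_{\max}=\max_i\nu_i$,*

$$\mathcal N_{\rm H}(\gamma)\subseteq\mathcal N^-(1-\gamma),\qquad\mathcal N^-(\gamma)\subseteq\mathcal N_{\rm M}(\gamma)\subseteq\mathcal N^-(\gamma/\nu_{\max}).$$

*Proof.* For the first inclusion, write $s_i-(1-\gamma)\mu\tilde s_i=(s_i-\mu\tilde s_i)+\gamma\mu\tilde s_i$ and apply (2.1).

For the second, pair $s_i-\gamma\mu\tilde s_i\in\mathbb K_i^*$ with $\tilde x_i$, and use $\langle s_i,\tilde x_i\rangle=\nu_i$.

For the third, let $\lambda_i=\langle\tilde x_i,\tilde s_i\rangle$. The unit Dikin ellipsoid at $\tilde x_i$ lies in $\mathbb K_i$, and $\tilde s_i\in\mathbb K_i^*$. Hence $\|\tilde s_i\|_{\tilde x_i}^*\le\lambda_i$. Applying (2.1) at $\tilde x_i$ gives $\lambda_is_i-\tilde s_i\in\mathbb K_i^*$. Finally, $1/\lambda_i\ge\gamma\mu/\nu_{\max}$ on $\mathcal N_{\rm M}(\gamma)$. ∎

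Thus, for fixed $\gamma$ and a suitable $\beta$, Step 3 of Algorithm 1 may accept any improving point of $\mathcal N_{\rm H}(\gamma)$, and the bound remains $\mathcal O(\sqrt\nu\log(1/\varepsilon))$. The same holds for $\mathcal N_{\rm M}(\gamma)$ when $\nu_{\max}$ is bounded, as it is for products of exponential and three-dimensional power cones. For arbitrary blocks, Theorem 4.6 gives $\mathcal O(\sqrt\nu\log(\nu/(\gamma\varepsilon)))$ iterations from any starting point in $\mathcal N_{\rm M}(\gamma)$. None of these statements needs the narrow condition imposed in [2].

The following example shows why the separate update for the surplus matters.

**Example 5.2.** Regard $\mathbb R^n_+$, $n\ge2$, as one block with the logarithmic barrier. Let $\mathbf 1$ be the vector of ones and $\mathbf e_1$ the first unit vector. Take $x=\mathbf 1$ and $s=\frac12\mathbf 1+\frac n2\mathbf e_1$. Then $\mu=1$ and $z\in\mathcal N^-(1/2)$.

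Let $\mathcal L=\operatorname{span}(v)\times v^\perp$, and consider the right-hand side $R=\frac14\mathbf 1-s$. For any scaling $W\succ0$, system (3.4) gives

$$h=\frac{\langle v,R\rangle}{\langle v,Wv\rangle}\,v.$$

- For the Hessian scaling $W=I$ of [19] and $v=\mathbf e_1$, the first coordinate of $h$ is $-(2n+1)/4$.
- For the BFGS scaling $W=I+(ss^\top-\mathbf 1\mathbf 1^\top)/n$ of [23], take $v=\mathbf 1-\frac{2n}{n+1}\mathbf e_1$. Then $\langle v,s\rangle=0$ and $\langle v,Wv\rangle=4n(n-1)/(n+1)^2<4$, although $\|v\|_x^2\ge n-1$. The first coordinate of $h$ is $-(n-1)/16$.

In both cases, $x$ reaches the boundary after a step of length $\mathcal O(1/n)$. With the scaling (3.3), $\beta=1/4$ and $u=-R$, Theorem 3.3(iv) and Lemma 4.1 give $\|h\|_x\le2\sqrt n$ for every $v$.

## 6. Conclusion

We have shown that wide neighborhoods are compatible with the $\mathcal O(\sqrt\nu\log(1/\varepsilon))$ iteration bound on every proper cone. Only the gradient and Hessian of the primal barrier are needed. The reason is that the part of the dual iterate far from the central path admits a secant update that preserves the cones, so it never has to be compared with the Hessian.

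The order $\sqrt\nu$ is the same as for short-step methods. The improvement is that it now survives arbitrary gap-reducing steps in a wide neighborhood. Our bounds concern the directions of Section 3, and not the particular directions implemented in MOSEK or Hypatia. We have not tested the algorithms numerically.

## Appendix A. Proof of Lemma 3.1

Since $\langle\bar x^0,\bar s^0\rangle=\bar\nu$, the starting point satisfies (3.2) with $y=0$ and $\theta=1$. For any solution of (3.2),

$$G(y;\bar x-\theta\bar x^0)=(0;\bar s-\theta\bar s^0).$$

Because $G$ is skew-symmetric,

$$0=\langle\bar x-\theta\bar x^0,\bar s-\theta\bar s^0\rangle=\langle\bar x,\bar s\rangle-\theta(1+\theta)\bar\nu+\theta^2\bar\nu.$$

Hence $\langle\bar x,\bar s\rangle=\theta\bar\nu$. The second equation of (3.2) makes $\theta$ an affine function of $(\bar x,\bar s)$. The gap is therefore affine on $\bar{\mathcal A}$, so $\langle h,d\rangle=0$ on the direction space.

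System (3.2) has $m+n+2$ equations in $m+2n+3$ unknowns. The pair $(\bar x,\bar s)$ determines $\theta$, and then also $y$, since $A$ has rank $m$. Thus $\dim\bar{\mathcal A}\ge n+1$. The direction space meets the $(n+1)$-dimensional space $\{(h,-h)\}$ only at the origin, so $\dim\bar{\mathcal A}\le n+1$. ∎
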